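\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ff}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\fdd}{\overset{\rm f.d.d.}{\to}}
\newcommand{\ctr}[1]{\overset{#1}{\frown}}

\title{The fourth moment phenomenon for non-central limits\\ in classical and free probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
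We extend the Fourth Moment Theorem and the Wiener--Wigner transfer principle to the non-central limits created by long-range dependence. In any Wiener chaos, convergence to the Rosenblatt process is equivalent to convergence of the joint moments of order at most four, and order twelve suffices for every Hermite process. The same holds in any Wigner chaos for the non-commutative Tchebycheff processes. When the chaos and the limit have the same order, classical and free convergence are equivalent, and they occur only if the kernels converge in $L^2$ after a rotation of the noise.
\end{abstract}

\section{Introduction and main results}

A central limit theorem for multiple Wiener integrals of fixed order can be checked on four moments. The same is true of multiple Wigner integrals in free probability, and a transfer principle leads from one setting to the other. Under long-range dependence the limits change. They become the {\em Hermite processes} of Dobrushin and Major \cite{DM} and Taqqu \cite{T75,T79}, or their free counterparts, the {\em non-commutative Tchebycheff processes} of Nourdin and Taqqu \cite{NT}. We ask whether the two tools survive.

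The question comes directly from \cite{NT}. There, the free central limit theorem is deduced from the classical one by transfer. No such principle was available for the non-central theorem, which is proved by computing joint moments of all orders. The authors add that this method does not give the classical theorem for orders three and higher, because of the moment problem (see Slud \cite{Slud}).

We first recall the central case. Write $I^B_p$ and $I^S_p$ for the multiple integrals of order $p$ with respect to a two-sided Brownian motion $B$ and a two-sided free Brownian motion $S$. Their ranges are the $p$th {\em Wiener chaos} and the $p$th {\em Wigner chaos}. All kernels are real-valued, all processes are indexed by $t\geq0$, and `f.d.d.' refers to finite-dimensional distributions. The next statement collects results of Nualart and Peccati \cite{NuP}, Peccati and Tudor \cite{PT}, Kemp, Nourdin, Peccati and Speicher \cite{KNPS}, and Nourdin, Peccati and Speicher \cite{NPS}.

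\begin{thm}\label{known}
Let $G$ be a centered Gaussian process and $\Sigma$ a centered semicircular process with the same covariance.
\begin{enumerate}
\item Processes in a fixed Wiener (resp.\ Wigner) chaos converge in f.d.d.\ to $G$ (resp.\ $\Sigma$) if and only if their joint moments of order at most four converge to those of the limit.
\item For symmetric kernels, $I_p^B(f_n(\cdot))\fdd\sqrt{p!}\,G$ if and only if $I_p^S(f_n(\cdot))\fdd\Sigma$.
\end{enumerate}
\end{thm}

Now fix an integer $q\geq1$ and $H\in(\frac12,1)$. With $\beta$ the Beta function, set
\[
D=\frac{2-2H}{q},\qquad v_x(u)=\frac{(x-u)_+^{-(1+D)/2}}{\sqrt{\beta(\frac{1-D}2,D)}},\qquad
f_{H,q}(t)=\sqrt{H(2H-1)}\int_0^t v_x^{\otimes q}\,dx .
\]
The Hermite process of order $q$ is $R^B_{H,q}(t)=I_q^B(f_{H,q}(t))$, and the Tchebycheff process of order $q$ is $R^S_{H,q}(t)=I_q^S(f_{H,q}(t))$. For $q=2$ they are the classical and the non-commutative Rosenblatt processes. Let $\ff$ denote the expectation or the trace, and put
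\[
m_q=\begin{cases}4&\text{if $q=1$ or $q=2$},\\ 8&\text{if $q\geq4$ is even},\\ 12&\text{if $q\geq3$ is odd}.\end{cases}
\]
Our main result is the non-central version of the first part of Theorem \ref{known}.

\begin{thm}\label{main}
Let $p\geq1$. Suppose either that the $F_n(t)$ belong to the $p$th Wiener chaos and $R=R^B_{H,q}$, or that they are self-adjoint elements of the $p$th Wigner chaos and $R=R^S_{H,q}$. The following are equivalent as $n\to\infty$.
\begin{enumerate}
\item[(a)] $F_n\fdd R$.
\item[(b)] $\ff\big(F_n(t_1)\cdots F_n(t_k)\big)\to\ff\big(R(t_1)\cdots R(t_k)\big)$ for all $k\leq m_q$ and all $t_1,\ldots,t_k\geq0$.
\end{enumerate}
Sequences with these properties exist if and only if $q$ divides $p$.
\end{thm}

Thus the Fourth Moment Theorem holds, in every chaos, for both Rosenblatt processes. For higher orders the number of moments stays bounded, whatever $p$, $q$ and $H$. The second result is the non-central transfer principle, together with a description of all the sequences that converge.

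\begin{thm}\label{transfer}
Let $f_n(t)\in L^2(\R^q)$ be symmetric kernels. The following are equivalent.
\begin{enumerate}
\item[(i)] $I_q^B(f_n(\cdot))\fdd R^B_{H,q}$.
\item[(ii)] $I_q^S(f_n(\cdot))\fdd R^S_{H,q}$.
\item[(iii)] There are orthogonal transformations $O_n$ of $L^2(\R)$ such that
\[
\big\|f_n(t)-O_n^{\otimes q}f_{H,q}(t)\big\|_{L^2(\R^q)}\to0\quad\text{for every $t\geq0$}.
\]
\end{enumerate}
If the kernels are only mirror symmetric, (ii) and (iii) are still equivalent.
\end{thm}

The classical proofs in \cite{DM,T79} work by changing variables until the kernels converge in $L^2$. Condition (iii) says that, in the $q$th chaos, there is no other way to reach a Hermite process. Theorem \ref{transfer} applies in particular to time series. Let $H_q$ and $U_q$ be the monic Hermite and Tchebycheff polynomials of \cite{NT}.

\begin{cor}\label{series}
Let $(G_k)$ be a Gaussian sequence and $(X_k)$ a semicircular sequence, both centered, with unit variance and the same correlations. For any constants $A_n>0$,
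\[
\frac1{A_n}\sum_{k=1}^{[n\,\cdot]}H_q(G_k)\fdd R^B_{H,q}
\quad\Longleftrightarrow\quad
\frac1{A_n}\sum_{k=1}^{[n\,\cdot]}U_q(X_k)\fdd R^S_{H,q}.
\]
\end{cor}

Neither stationarity nor regular variation is assumed here. In particular, the free moment computation of \cite{NT} does prove the classical non-central limit theorem for every $q$, and it is only needed up to order twelve.

Let us compare these statements with earlier work. Criteria with finitely many moments or cumulants are known for Gamma limits \cite{NP09}, for free Poisson limits \cite{NP13}, for the tetilla law \cite{DN}, and for second-chaos limits of finite rank \cite{NPo}; see also \cite{As}. Each concerns a law that depends on finitely many parameters. Hermite and Tchebycheff processes have kernels of infinite rank and arbitrary order, and we know of no earlier criterion for them when $q\geq2$. It is essential to consider the whole process: no finite number of moments identifies the single variable $R(1)$, even within the second chaos (Section \ref{s:comp}). We do not know whether $8$ and $12$ can be lowered to $4$, and our proof gives no rate of convergence.

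The proof does not use Stein's method. Its starting point is that short-range quadratic and cubic expressions in $R$ converge in $L^2$ to the processes of lower order driven by the same noise. This is a form of Wilson's operator product expansion \cite{Wi}. For the quadratic variation of Hermite processes, it is the reproduction property of Tudor and Viens \cite{TV} and Chronopoulou, Tudor and Viens \cite{CTV}. The resulting identities have degree at most six, so any limit of $F_n$ that satisfies (b) inherits them. They force the lowest process, of order one or two, to lie in a single chaos. In order one, the usual Fourth Moment Theorem identifies it. In order two, we show that it is a positive quadratic form, which the equality case of a trace inequality then identifies.

Section \ref{s:chaos} presents the two chaoses and their limits. Section \ref{s:prod} studies products of Hermite and Tchebycheff processes. Section \ref{s:rigid} contains two rigidity lemmas, and the main results are proved in Section \ref{s:proof}.

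\section{Wiener and Wigner chaos in a nutshell}\label{s:chaos}

\subsection{Multiple integrals}

We treat both settings at once, and refer to \cite{Ja} and \cite{BS,KNPS} for background. In the {\em classical case}, $I_j=I_j^B$, $X^*=X$ and $\kappa=2$. The integral $I_j(f)$ depends only on the symmetrization of $f$, and `kernel' means the symmetric one. In the {\em free case}, $I_j=I_j^S$ and $\kappa=1$. Then $I_j(f)^*=I_j(f^*)$, where $f^*(t_1,\ldots,t_j)=f(t_j,\ldots,t_1)$, and $f$ is called mirror symmetric if $f=f^*$.

Let $\cH_j$ be the range of $I_j$, with $\cH_0=\R$. These real spaces are mutually orthogonal for $\langle X,Y\rangle=\ff(X^*Y)$, and $\|\cdot\|$ denotes the associated norm. For a kernel $f$, the quantity $\|I_j(f)\|^2$ equals $j!\|f\|^2$ in the classical case and $\|f\|^2$ in the free case.

The contraction $f\ctr{r}f'$ integrates the last $r$ variables of $f$ against the first $r$ variables of $f'$, taken in reverse order. The {\em product formula} reads
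\begin{equation}\label{product}
I_i(f)I_j(f')=\sum_{r=0}^{i\wedge j}c(i,j,r)\,I_{i+j-2r}(f\ctr{r}f'),
\end{equation}
with $c(i,j,r)=r!\binom ir\binom jr$ in the classical case and $c(i,j,r)=1$ in the free case. For $X\in\cH_i$ and $Y\in\cH_j$, we write $X\cdot_rY$ for the $r$th term of $XY$, with the value $0$ if $r>i\wedge j$. We set $X\diamond Y=X\cdot_0Y$. Note that $(X\cdot_rY)^*=Y^*\cdot_rX^*$.

\subsection{Three inequalities}

By (\ref{product}) and Cauchy--Schwarz,
\begin{equation}\label{cont}
\|XY\|\leq c_N\|X\|\,\|Y\|,\qquad X,Y\in\cH_0\oplus\cdots\oplus\cH_N.
\end{equation}
Hence products and joint moments are continuous as long as the orders stay bounded. Next,
\begin{gather}
\|X\diamond Y\|\geq\|X\|\,\|Y\|,\qquad X\in\cH_i,\ Y\in\cH_j,\label{lower}\\
\ff(X^4)-(\kappa+1)\|X\|^4\geq\sum_{r=1}^{j-1}\|f\ctr{r}f\|^2,\qquad X=X^*=I_j(f),\ j\geq1.\label{fourth}
\end{gather}
In the free case both are equalities, by (\ref{product}). In the classical case they follow from (\ref{product}) and the standard identity (see \cite{NuP,NR})
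\[
\|I_i(f)\diamond I_j(f')\|^2=i!\,j!\sum_{r=0}^{i\wedge j}\binom ir\binom jr\|f\ctr{r}f'\|^2 .
\]

\subsection{Convergence in law}\label{s:law}

In the free case, convergence in f.d.d.\ means convergence of all joint moments. In the classical case, a tight sequence in $\cH_p$ is bounded in $L^2$, by (\ref{cont}) and the Paley--Zygmund inequality. It is then bounded in every $L^r$, by (\ref{cont}) again. So (a) implies (b) in Theorem \ref{main}, in both cases.

\subsection{The limit space}

Fix a non-principal ultrafilter $\cU$ on the integers. Let $\cK_j$ be the space of bounded sequences $(X_n)$ in $\cH_j$, modulo those with $\lim_\cU\|X_n\|=0$. It is a Hilbert space, and its elements are said to have {\em order} $j$. Put
\[
\cA_N=\cK_0\oplus\cdots\oplus\cK_N,\qquad \cA=\bigcup_N\cA_N .
\]
Products, adjoints and the operations $\cdot_r$ are defined termwise, and $\ff((X_n))=\lim_\cU\ff(X_n)$. Inequalities (\ref{cont}) and (\ref{lower}) remain true in $\cA$.

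In the classical case, a finite family in $\cA$ also has a {\em law}, the weak limit along $\cU$ of the laws of its representatives. The moments of this law are given by $\ff$, and convergence in norm implies convergence in law.

\subsection{Primitive elements}

For $j\geq1$, call $\xi\in\cK_j$ {\em primitive} if it is orthogonal to $X\diamond Y$ whenever $X$ and $Y$ have positive orders. Let $\cP_j$ be the space of these elements. It is stable under adjoints, and $\cP_1=\cK_1$. In the classical case, the next lemma is a version of the description of limits of Wiener polynomials due to Herry, Malicet and Poly \cite{HMP} and Assaad \cite{As}. We borrow the terminology from the latter, and give a proof that covers both cases.

\begin{lemma}\label{prim}
\begin{enumerate}
\item The products $\xi_1\diamond\cdots\diamond\xi_k$ of primitive elements whose orders add up to $j$ span a dense subspace of $\cK_j$.
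\item If $\xi\in\cP_j$ and $0<r<j$, then $\xi\cdot_rX=X\cdot_r\xi=0$ for every $X$.
\item A self-adjoint $X\in\cK_j$, $j\geq1$, with $\ff(X^4)=(\kappa+1)\|X\|^4$ is primitive.
\item If $\xi,\xi_1,\ldots,\xi_k$ are primitive, then
\begin{equation}\label{wick}
\xi\,(\xi_1\diamond\cdots\diamond\xi_k)=\xi\diamond\xi_1\diamond\cdots\diamond\xi_k+\sum_a\ff(\xi\xi_a)\;\xi_1\diamond\cdots\diamond\widehat{\xi_a}\diamond\cdots\diamond\xi_k ,
\end{equation}
where the hat marks an omitted factor. The sum runs over $1\leq a\leq k$ in the classical case, and reduces to $a=1$ in the free case.
\end{enumerate}
\end{lemma}

\noindent{\it Proof}. The first point follows from the definition, by induction on $j$.

For $f\in L^2(\R^j)$ and $0<r<j$, let $\|f\|_{(r)}$ be the supremum of $\langle f,u\otimes u'\rangle$ over unit vectors $u\in L^2(\R^r)$ and $u'\in L^2(\R^{j-r})$. This is the norm of $f$ as an integral operator between these two spaces. By choosing near-maximizers for each $n$, we see that $(I_j(f_n))$ is primitive if and only if $\lim_\cU\|f_n\|_{(r)}=0$ for all $0<r<j$. The second point follows, because
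\[
\|f\ctr{r}f'\|\leq\|f\|_{(j-r)}\|f'\|,\qquad \|f'\ctr{r}f\|\leq\|f\|_{(r)}\|f'\| .
\]
The third follows from (\ref{fourth}), because $\|f\|_{(r)}^2\leq\|f\ctr{j-r}f\|$ when $f=f^*$.

Finally, let $\xi\in\cP_j$. By the second point, only the terms $r=0$ and $r=j$ of (\ref{product}) survive on the left of (\ref{wick}). In the term $r=j$, the $j$ variables of $\xi$ are contracted with variables of the $\xi_a$. In the free case these are the first $j$ variables. In the classical case we average over all $\binom Nj$ choices, where $N$ is the total order of the $\xi_a$. Unless the chosen variables are exactly those of one factor $\xi_a$, the term contains a contraction of some, but not all, of the variables of a primitive element. It then vanishes, by the bounds above and Cauchy--Schwarz. Since $c(j,N,j)=j!\binom Nj$ in the classical case, the remaining terms are those in (\ref{wick}). \qed

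\medskip

Identity (\ref{wick}) is the recursion that defines Wick products. By induction it yields {\em Wick's formula}
\begin{equation}\label{pairings}
\ff(\xi_1\cdots\xi_k)=\sum_\pi\prod_{\{a<b\}\in\pi}\ff(\xi_a\xi_b),
\end{equation}
where $\pi$ runs over all pairings in the classical case and over non-crossing pairings in the free case.

For $\xi\in\cP_j$, set $\partial_\xi X=\xi^*\cdot_jX$. This operator is the adjoint of $X\mapsto\xi\diamond X$, and its action on products is given by the sum in (\ref{wick}). Consequently, two $\diamond$-products of primitive elements are orthogonal unless their factors have the same list of orders (up to permutation, in the classical case).

In the classical case, (\ref{wick}) and the first point of the lemma identify $\cA$ with an algebra of finite chaos expansions in an isonormal Gaussian process over $\cP=\bigoplus_j\cP_j$. Under this identification $\diamond$ is the Wick product, and $\partial_\xi$ is the Malliavin derivative in the direction $\xi$. In particular $\partial_\xi(X^2)=2X\partial_\xi X$.

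\begin{lemma}\label{char}
Let $X\in\cK_d$ be non-zero. There are bounded linear functionals $\chi_k$ on $\cK_{kd}$, $k\geq1$, with $\chi_1(X)\neq0$ and
\[
\chi_{k+1}(Y\diamond Y')=\chi_k(Y)\chi_1(Y'),\qquad Y\in\cK_{kd},\ Y'\in\cK_d .
\]
\end{lemma}

\noindent{\it Proof}. In the free case $\diamond$ is the tensor product of kernels, and we take $\chi_k=\langle X^{\diamond k},\cdot\rangle$. In the classical case we use the $S$-transform $Y\mapsto E[Y\exp(\xi-\frac12\|\xi\|^2)]$ of the Gaussian space over $\cP$. It turns Wick products into products, and it does not vanish at $X$ for some $\xi\in\cP$; see \cite[Chapter 16]{Ja}. \qed

\section{Hermite and Tchebycheff processes and their products}\label{s:prod}

\subsection{The processes of lower order}

We have $0<qD<1$ and $\int v_xv_y=C(x,y)$, where $C(x,y)=|x-y|^{-D}$; see \cite[Section 3.3]{NT}. Let $\cT$ be the space of bounded Borel functions with compact support in $[0,\infty)$. For $g\in\cT$ and $1\leq k\leq q$, set
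\[
z_k(g)=\int g(x)\,v_x^{\otimes k}\,dx,\qquad Z_k(g)=I_k(z_k(g)).
\]
Thus $R(t)=\sqrt{H(2H-1)}\,Z_q({\bf 1}_{[0,t]})$. If $g$ is supported in $[0,T]$, Young's inequality gives
\begin{equation}\label{young}
\|z_k(g)\|^2=\iint g(x)g(y)C(x,y)^k\,dx\,dy\leq c_T\|g\|_{L^2}^2 .
\end{equation}

For $0\leq a,b\leq q$ and a finite signed measure $\nu$ on the plane, put
\[
z_{a,b}(\nu)=\int v_x^{\otimes a}\otimes v_y^{\otimes b}\,\nu(dx,dy).
\]
Let $\mu_a$ be the spectral measure of $|x|^{-aD}$. So $\mu_0=\delta_0$, and $\mu_a(d\alpha)=c_a|\alpha|^{aD-1}d\alpha$ for $a\geq1$. If $z_{a,b}(|\nu|)$ is square integrable, then
\begin{equation}\label{energy}
\|z_{a,b}(\nu)\|^2=\iint C(x,x')^aC(y,y')^b\,d\nu\,d\nu=\iint|\widehat\nu(\alpha,\beta)|^2\mu_a(d\alpha)\mu_b(d\beta).
\end{equation}
For the last equality, write $|x|^{-aD}$ and $|y|^{-bD}$ as mixtures of Gaussian functions and use Fubini's theorem.

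\subsection{Products at short distance}

Let $1\leq k,l\leq q$, and let $h$ be a bounded Borel function with compact support in $[0,\infty)^2$. Identifying functions with the measures of which they are densities, we define
\begin{equation}\label{Zkl}
Z_{k,l}(h)=\sum_{r=0}^{k\wedge l}c(k,l,r)\,I_{k+l-2r}\big(z_{k-r,l-r}(hC^r)\big).
\end{equation}
The function $z_{k-r,l-r}(|h|C^r)$ is dominated by a multiple of $z_k({\bf 1}_{[0,T]})\ctr{r}z_l({\bf 1}_{[0,T]})$, which is square integrable. So (\ref{Zkl}) makes sense. By dominated convergence in (\ref{energy}), $Z_{k,l}(h)$ is continuous under bounded a.e.\ convergence of $h$ with supports in a fixed compact set. Moreover, by (\ref{product}),
\[
Z_{k,l}(g\otimes g')=Z_k(g)Z_l(g').
\]
Hence every $Z_{k,l}(h)$ lies in the closed linear span of these products. The next lemma isolates any one term of (\ref{Zkl}).

\begin{lemma}\label{ope}
Let $0\leq s\leq k\wedge l$, and assume that $j=k+l-2s$ satisfies $1\leq j\leq q$. Let $\psi\in C_c^\infty(\R)$ satisfy
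\begin{equation}\label{psi}
\int\psi(u)|u|^{-rD}du={\bf 1}_{\{r=s\}}\quad\text{for all $0\leq r\leq k\wedge l$ with $2r<k+l$}.
\end{equation}
For $g\in\cT$ supported in $(0,\infty)$, put $h_\e(x,y)=\e^{sD-1}g(x)\psi((y-x)/\e)$. Then, in norm,
\[
Z_{k,l}(h_\e)-\ff(Z_{k,l}(h_\e))\to c(k,l,s)\,Z_j(g)\quad\text{as $\e\to0$}.
\]
\end{lemma}

\noindent{\it Proof}. Centering removes the term $2r=k+l$ of (\ref{Zkl}), if there is one. Fix any other $r$, and write $a=k-r$, $b=l-r$ and $\psi_r(u)=\psi(u)|u|^{-rD}$. The Fourier transform of $h_\e C^r$ is
\[
\e^{(s-r)D}\,\widehat g(\alpha+\beta)\,\widehat{\psi_r}(\e\beta).
\]
The function $\widehat{\psi_r}$ is smooth and bounded. It is $O(|\beta|^{rD-1})$ at infinity, being a multiple of $\widehat\psi*\mu_r$.

Suppose that $r=s$. We have $z_j(g)=z_{a,b}(\nu)$ for $\nu=g(x)\,dx\,\delta_x(dy)$. So, by (\ref{energy}),
\[
\|z_{a,b}(h_\e C^s)-z_j(g)\|^2=\iint|\widehat g(\alpha+\beta)|^2\,|\widehat{\psi_s}(\e\beta)-1|^2\mu_a(d\alpha)\mu_b(d\beta).
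\]
This tends to zero by dominated convergence, since $\widehat{\psi_s}(0)=1$ and the integral of $|\widehat g(\alpha+\beta)|^2$ is $\|z_j(g)\|^2<\infty$.

Suppose now that $r\neq s$, so that $\widehat{\psi_r}(0)=0$. If $b=0$, the term vanishes by (\ref{energy}). If $b\geq1$, the function $\omega(\beta)=|\widehat{\psi_r}(\beta)|^2|\beta|^{bD-1}$ is bounded and integrable. Indeed, it is $O(|\beta|)$ near zero and $O(|\beta|^{(l+r)D-3})$ at infinity, and $(l+r)D<2$. Therefore $\omega*\mu_a$ is bounded. After the change of variables $\zeta=\alpha+\beta$ and a scaling, (\ref{energy}) gives
\[
\|z_{a,b}(h_\e C^r)\|^2=c\,\e^{2(s-r)D+1-(a+b)D}\int|\widehat g(\zeta)|^2(\omega*\mu_a)(\e\zeta)\,d\zeta\leq c'\e^{1-jD}\|g\|_{L^2}^2 .
\]
This tends to zero, because $jD<1$. \qed

\begin{cor}\label{span}
\begin{enumerate}
\item For $k,l,j$ as in Lemma \ref{ope} and $g\in\cT$, the variable $Z_j(g)$ lies in the closed span of $1$ and the products $Z_k(g')Z_l(g'')$. The constant is not needed if $k\neq l$.
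\item If $q\geq2$ and $g\in\cT$ is non-negative, then $Z_2(g)$ is a limit of finite sums of the form $\sum_i\big(Z_2(g_i)^2-\ff(Z_2(g_i)^2)\big)$, with $g_i\in\cT$.
\end{enumerate}
\end{cor}

\noindent{\it Proof}. 1. The functions $u^{-rD}$ are linearly independent on $(1,2)$, so (\ref{psi}) has a solution. By (\ref{young}), we may assume that $g$ is supported in $(0,\infty)$, and the lemma applies.

2. By (\ref{young}), we may assume that $g=\gamma^2$ with $\gamma\in C_c^\infty(0,\infty)$. Choose a non-zero $\theta\in C_c^\infty(\R)$ with $\int\theta=0$, and let $\psi(u)=\int\theta(t)\theta(t+u)dt$. Then $\int\psi=0$ and $\int\psi(u)|u|^{-D}du=\int|\widehat\theta|^2d\mu_1>0$. After normalizing $\theta$, the lemma applies with $k=l=2$ and $s=1$. Up to an error that is uniformly $O(\e^D)$, the function $h_\e$ equals
\[
\e^{D-1}\gamma(x)\gamma(y)\psi\Big(\frac{y-x}\e\Big)=\int g_t(x)g_t(y)\,dt,\qquad g_t(x)=\e^{D/2-1}\gamma(x)\,\theta\Big(\frac{x-t}\e\Big).
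\]
It remains to replace the integral in $t$ by Riemann sums, and to absorb the positive constant $c(2,2,1)$. \qed

\section{Two rigidity lemmas}\label{s:rigid}

\subsection{Limits of sums of squares}

Let $A$ be a symmetric Hilbert--Schmidt operator on the real Hilbert space $\cP_w$, with eigenvalues $\lambda_k$ and orthonormal eigenvectors $\xi_k$. Define
\[
Q(A)=\sum_k\lambda_k\,\xi_k\diamond\xi_k^*=\sum_k\lambda_k(\xi_k\xi_k^*-1)\in\cK_{2w}.
\]
The map $Q$ is linear. Its range consists of the self-adjoint elements in the closed span of $\cP_w\diamond\cP_w$. By (\ref{pairings}),
\begin{equation}\label{traces}
\begin{gathered}
\ff(Q(A)\xi\xi^*)=\kappa\langle A\xi,\xi\rangle\quad(\xi\in\cP_w),\qquad
\ff(Q(A)Q(A'))=\kappa\Tr(AA'),\\
\ff(Q(A)Q(A')Q(A''))=\kappa^3\Tr(AA'A'').
\end{gathered}
\end{equation}
The next lemma extends the mechanism behind the Gamma and free Poisson theorems of \cite{NP09,NP13} from one square to arbitrarily many. The use of covariances of squares to control contractions goes back to \cite{NR}.

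\begin{lemma}\label{sos}
Let $d\geq1$ and let $Y\in\cK_d$ be non-zero. Suppose that $Y$ is a limit of finite sums $\sum_i(X_i^2-\ff(X_i^2))$, where the $X_i\in\cK_d$ are self-adjoint. Then $d=2w$ is even, and $Y=Q(A)$ for a non-negative Hilbert--Schmidt operator $A$ on $\cP_w$.
\end{lemma}

\noindent{\it Proof}. We omit the index of the approximating sequence; all limits are taken along it. The squares $X_i^2$ only have components of even order, so $d=2w$. Also $Y=Y^*$.

Let $G\in\cK_j$. We have $\ff(X_i^2GG^*)=\|X_iG\|^2=\sum_{r\geq0}\|X_i\cdot_rG\|^2$. By (\ref{lower}), the term $r=0$ is at least $\ff(X_i^2)\ff(GG^*)$. Therefore
\begin{equation}\label{key}
\limsup\sum_i\sum_{r\geq1}\|X_i\cdot_rG\|^2\leq\ff(YGG^*).
\end{equation}
The right-hand side is always finite. It vanishes if $j<w$, since $GG^*$ then belongs to $\cA_{d-1}$.

Now take $\xi\in\cP_j$ with $j<w$, and $G\in\cK_{d-j}$. For every self-adjoint $X\in\cK_d$,
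\begin{equation}\label{leibniz}
\langle X^2,\xi\diamond G\rangle=\kappa\,\langle(\partial_\xi X)X,G\rangle=\kappa\,\langle\partial_\xi X,\,G\cdot_wX\rangle .
\end{equation}
In the classical case, the first equality is the Leibniz rule. In the free case, only the component $X\cdot_wX$ of $X^2$ contributes. Its first $j$ variables belong to the left factor, so $\partial_\xi(X\cdot_wX)=(\partial_\xi X)\cdot_wX$. The second equality follows by traciality, because $G\cdot_wX$ is the component of order $d-j$ of $GX$. Summing (\ref{leibniz}) over the $X_i$ and taking adjoints, we obtain
\[
|\langle Y,\xi\diamond G\rangle|\leq\kappa\limsup\Big(\sum_i\|X_i\cdot_j\xi\|^2\Big)^{1/2}\Big(\sum_i\|X_i\cdot_wG^*\|^2\Big)^{1/2}.
\]
By (\ref{key}), the first factor tends to zero and the second stays bounded. So $Y$ is orthogonal to $\xi\diamond G$. Being self-adjoint, it is orthogonal to $G\diamond\xi$ as well. It is also orthogonal to every $\zeta\in\cP_d$, since $\langle X_i^2,\zeta\rangle=\langle X_i,X_i\cdot_w\zeta\rangle=0$ by Lemma \ref{prim}.

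Consider a $\diamond$-product of at least two primitive elements, of total order $2w$. Either its first or its last factor has order less than $w$, or it consists of two factors of order $w$. Products of this last type are orthogonal to all the others. By the first point of Lemma \ref{prim}, $Y$ lies in their closed span, so that $Y=Q(A)$. Finally, (\ref{key}) and (\ref{traces}) give $\langle A\xi,\xi\rangle\geq0$ for all $\xi\in\cP_w$. \qed

\subsection{Positive families with extremal third moment}

Assume that $q\geq2$ and fix $T>0$. Regard $z_1$ as a bounded operator from $L^2[0,T]$ to $L^2(\R)$, and let $\fH_T$ be the closure of its range. If $M_g$ denotes multiplication by $g$, then $z_2(g)$ is the kernel of the operator $z_1M_gz_1^*$ on $\fH_T$. We identify the two.

\begin{lemma}\label{rankone}
Let $g\mapsto A(g)$ be a linear map from the bounded Borel functions on $[0,T]$ to the symmetric Hilbert--Schmidt operators on a real Hilbert space $\mathfrak K$. Suppose that $A(g)\geq0$ for $g\geq0$, and that
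\begin{align*}
\Tr A(g_1)A(g_2)&=\iint g_1(x)g_2(y)\,C(x,y)^2\,dx\,dy,\\
\Tr A(g_1)A(g_2)A(g_3)&=\iiint g_1(x)g_2(y)g_3(z)\,C(x,y)C(y,z)C(z,x)\,dx\,dy\,dz .
\end{align*}
Then there is an isometry $U:\fH_T\to\mathfrak K$ such that $A(g)=Uz_2(g)U^*$ for all $g$.
\end{lemma}

\noindent{\it Proof}. We start with a Naimark dilation. By (\ref{young}), $\|A(g)\|_\HS\leq c\|g\|_{L^2}$. So we may assume that $\mathfrak K$ is separable, with orthonormal basis $(e_\alpha)$, and write $\langle A(g)e_\alpha,e_\beta\rangle=\int g\,a_{\alpha\beta}$ with $a_{\alpha\beta}\in L^2[0,T]$. For a.e.\ $x$, all finite sections of the matrix $(a_{\alpha\beta}(x))$ are non-negative. Its Cholesky factorization gives measurable functions $\omega_\alpha:[0,T]\to\ell^2$ with $\langle\omega_\alpha(x),\omega_\beta(x)\rangle=a_{\alpha\beta}(x)$. Then $Je_\alpha=\omega_\alpha$ defines a bounded operator $J:\mathfrak K\to L^2([0,T];\ell^2)$, and
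\[
A(g)=J^*M_gJ .
\]

Since $J^*J=A(1)$ is Hilbert--Schmidt, so is $K=JJ^*$. Hence $K$ has a square-integrable kernel $K(x,y)=K(y,x)^*$, with values in the Hilbert--Schmidt operators on $\ell^2$. The two traces in the statement are $\Tr(M_{g_1}KM_{g_2}K)$ and $\Tr(M_{g_1}KM_{g_2}KM_{g_3}K)$. With $k(x,y)=K(x,y)/C(x,y)$, the hypotheses therefore say that, almost everywhere,
\[
\|k(x,y)\|_\HS=1,\qquad\big\langle k(x,y)k(y,z),\,k(x,z)\big\rangle_\HS=1 .
\]
On the other hand,
\[
\|k(x,y)k(y,z)\|_\HS\leq\|k(x,y)\|_{\rm op}\leq\|k(x,y)\|_\HS=1 .
\]
Equality must hold throughout. So $k(x,y)$ has rank one, and $k(x,y)k(y,z)=k(x,z)$.

Fix a typical $y_0$, and write $k(x,y_0)=u(x)b(x)^*$ with unit vectors $u(x)$ and $b(x)$. Then $k(x,z)=\langle b(x),b(z)\rangle\,u(x)u(z)^*$ for a.e.\ $(x,z)$. This operator has norm one, so $b(x)=\pm b_0$ a.e., for a fixed vector $b_0$. Absorbing the sign, we may take $u(x)=k(x,y_0)b_0$, which is measurable. We have proved that
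\[
K(x,z)=C(x,z)\,u(x)u(z)^* .
\]

The map $Vg=gu$ is an isometry from $L^2[0,T]$ into $L^2([0,T];\ell^2)$ that intertwines the multiplication operators, and $K=Vz_1^*z_1V^*$. The ranges of $J$ and $K$ have the same closure, so $J=VJ_1$ with $J_1=V^*J$. It follows that $A(g)=J_1^*M_gJ_1$ and $J_1J_1^*=z_1^*z_1$. The last identity gives an isometry $U$ on $\fH_T$ with $J_1^*=Uz_1$. Hence $A(g)=Uz_1M_gz_1^*U^*$. \qed

\section{Proofs of the main results}\label{s:proof}

\subsection{Proof of Theorem \ref{main}}

We saw in Section \ref{s:law} that (a) implies (b). Assume (b), and fix a non-principal ultrafilter $\cU$. The sequences $F(t)=(F_n(t))_n$ define elements of $\cK_p$. It is enough to prove that $F$ has the same finite-dimensional laws as $R$, since $\cU$ is arbitrary.

Put $m=m_q/4$. Let $q_0=1$ if $q$ is odd and $q_0=2$ if $q$ is even. Call $k$ {\em admissible} if it is a multiple of $q_0$ and $1\leq k\leq q$. There are six steps.

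\medskip
{\it Step 1 (Copying the processes of lower order)}. Let $\cV_i$ be the closed span of the products of at most $i$ variables $R(t)$, the empty product included. The inner product of two products of at most $2m$ factors is a joint moment of order at most $m_q$. By (b), the rule
\[
\Theta\big(R(t_1)\cdots R(t_i)\big)=F(t_1)\cdots F(t_i),\qquad i\leq2m,
\]
therefore extends to a linear isometry $\Theta:\cV_{2m}\to\cA_{2mp}$. It preserves $\ff$ and adjoints. By (\ref{cont}),
\begin{equation}\label{mult}
\Theta(XX')=\Theta(X)\Theta(X'),\qquad X,X'\in\cV_m .
\end{equation}

We claim that $Z_k(g)\in\cV_m$ for every admissible $k$ and every $g\in\cT$.
\begin{itemize}
\item We have $Z_q(g)\in\cV_1$, by (\ref{young}) and the density of step functions. This settles the case $q\leq2$.
\item If $k\leq q$ is even, Corollary \ref{span} for the orders $(q,q)$, with $s=q-k/2$, gives $Z_k(g)\in\cV_2$.
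\item If $q$ and $k<q$ are odd, the same corollary for the orders $(q-k,q)$, with $s=q-k$, gives $Z_k(g)\in\cV_3$.
\end{itemize}
We may thus define the centered self-adjoint elements $Y_k(g)=\Theta(Z_k(g))$. We have $Y_q(g)\in\cK_p$, and $F(t)=\sqrt{H(2H-1)}\,Y_q({\bf 1}_{[0,t]})$. By (\ref{mult}), the $Y_k(g)$ have the same joint moments as the $Z_k(g)$ up to order four. For the same reason, Corollary \ref{span} remains true with $Y$ in place of $Z$, with the same approximating combinations, whenever the orders involved are admissible.

\medskip
{\it Step 2 (The top orders add up)}. Let $d\geq1$ be the largest order for which some $Y_{q_0}(g)$ has a non-zero component, and let $X$ be such a component. By Corollary \ref{span} with $s=0$ and induction,
\begin{equation}\label{top}
Y_{kq_0}(g)\in\cA_{kd},\qquad 1\leq k\leq q/q_0 .
\end{equation}
Take the functionals $\chi_k$ that Lemma \ref{char} associates with $X$, and extend them by zero to the lower orders. By (\ref{young}), there are functions $\pi_k\in L^2_{\rm loc}[0,\infty)$ with
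\[
\chi_k(Y_{kq_0}(g))=\int g(x)\pi_k(x)\,dx .
\]
The function $\pi_1$ is not a.e.\ zero. For $k<q/q_0$, we have
\[
\chi_{k+1}\big(\Theta Z_{kq_0,q_0}(h)\big)=\iint h(x,y)\,\pi_k(x)\pi_1(y)\,dx\,dy .
\]
Indeed, this holds for $h=g\otimes g'$ by (\ref{mult}) and Lemma \ref{char}, and then for all $h$ by bounded convergence.

Insert the function $h_\e$ of Lemma \ref{ope}, with $s=0$. The left-hand side tends to $\int g\,\pi_{k+1}$. Since $\int\psi=1$, the right-hand side tends to $\int g\,\pi_k\pi_1$. Hence $\pi_k=\pi_1^k$ a.e., for every $k\leq q/q_0$. In particular, some $Y_q(g)$ has a non-zero component of order $qd/q_0$. As $Y_q(g)\in\cK_p$, we conclude that
\begin{equation}\label{pd}
p=qd/q_0 .
\end{equation}

\medskip
{\it Step 3 (The lowest process lies in one chaos)}. We show that $Y_{q_0}(g)\in\cK_d$. If $q=q_0$, there is nothing to prove. Otherwise, apply Corollary \ref{span} to the orders $(q,q-q_0)$, with $s=q-q_0$. It shows that $Y_{q_0}(g)$ lies in the closed span of the products $Y_q(g')Y_{q-q_0}(g'')$. The first factor belongs to $\cK_p$. The second belongs to $\cA_{p-d}$, by (\ref{top}) and (\ref{pd}). By (\ref{product}), such a product has no component of order less than $p-(p-d)=d$. Since $d$ is also the top order of $Y_{q_0}$, the claim follows.

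\medskip
{\it Step 4 (Identification of the lowest process)}. We show that the families $Y_{q_0}(g)$ and $Z_{q_0}(g)$ have the same joint moments of all orders. Fix $T>0$, and consider functions $g$ supported in $[0,T]$.

Suppose that $q_0=1$, and put $w=d$. The element $Y_1(g)\in\cK_w$ has the same second and fourth moments as $Z_1(g)$, so it is primitive by Lemma \ref{prim}. The covariances agree, and so $Y_1(g)=Uz_1(g)$ for an isometry $U:\fH_T\to\cP_w$. All joint moments then agree, by (\ref{pairings}).

Suppose that $q_0=2$. If $g\geq0$, the second point of Corollary \ref{span} and Step 3 show that $Y_2(g)$ is a limit of centered sums of squares of self-adjoint elements of $\cK_d$. By Lemma \ref{sos} and linearity, $d=2w$ and
\[
Y_2(g)=Q(A(g)),\qquad\text{with $A(g)\geq0$ for $g\geq0$}.
\]
The second and third moments of $Y_2$ are given by (\ref{traces}). They equal those of $Z_2$, which are given by the same formulas with $z_2(g)$ in place of $A(g)$. So Lemma \ref{rankone} applies, and $A(g)=Uz_2(g)U^*$ for an isometry $U:\fH_T\to\cP_w$.

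Let $(e_\alpha)$ be an orthonormal basis of $\fH_T$, and put $s_\alpha=I_1(e_\alpha)$ and $\xi_\alpha=Ue_\alpha$. We have shown that $Z_2(g)$ and $Y_2(g)$ are norm-convergent series in
\[
s_\alpha s_\beta-\delta_{\alpha\beta}\qquad\text{and}\qquad\xi_\alpha\xi_\beta^*-\delta_{\alpha\beta}
\]
respectively, with the same coefficients. By (\ref{pairings}), the families $(s_\alpha s_\beta)$ and $(\xi_\alpha\xi_\beta^*)$ have the same joint moments. In the free case the $\xi_\alpha$ need not be self-adjoint. But a non-crossing pairing only joins positions of opposite parity, and $\ff(\xi_\alpha\xi_\beta^*)=\ff(\xi_\alpha^*\xi_\beta)=\delta_{\alpha\beta}$. The claim now follows from (\ref{cont}).

In both cases $d=q_0w$, and (\ref{pd}) becomes $p=qw$. So $q$ divides $p$.

\medskip
{\it Step 5 (Back to the order $q$)}. Let $k$ be admissible, $g\in\cT$ and $\delta>0$. There are functions $g_1,\ldots,g_M\in\cT$ and a polynomial $P$ in non-commuting variables, of degree at most $k/q_0$, such that
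\begin{equation}\label{approx}
\begin{aligned}
\|Z_k(g)-P(Z_{q_0}(g_1),\ldots,Z_{q_0}(g_M))\|&<\delta,\\
\|Y_k(g)-P(Y_{q_0}(g_1),\ldots,Y_{q_0}(g_M))\|&<\delta .
\end{aligned}
\end{equation}
This is clear for $k=q_0$. To pass from $k$ to $k+q_0$, approximate $Z_{k+q_0}(g)$ by a finite combination of $1$ and products $Z_k(g')Z_{q_0}(g'')$. By Step 1, the same combination of the $Y$'s approximates $Y_{k+q_0}(g)$. Then apply the induction hypothesis to the finitely many factors of order $k$, and use (\ref{cont}).

Take $k=q$. By (\ref{approx}), Step 4 and (\ref{cont}), $F$ and $R$ have the same joint moments of all orders. This proves (a) in the free case.

In the classical case, a finite family of variables $Z_{q_0}(g_i)$ lies in the first or second chaos. It has a finite exponential moment, so its law is determined by its moments. By Step 4, the corresponding family $Y_{q_0}(g_i)$ has the same law, and so do polynomials in the two families. Letting $\delta\to0$ in (\ref{approx}), we see that $F$ and $R$ have the same finite-dimensional laws. This proves (a).

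\medskip
{\it Step 6 (Existence)}. Suppose that $p=qw$. Take an orthonormal basis $(e_\alpha)$ of $L^2(\R)$ and an orthonormal array $(e_{\alpha,i})$. Define bounded operators $L_n:L^2(\R)\to L^2(\R^w)$ by
\[
L_ne_\alpha=\frac{c}{\sqrt n}\sum_{i=1}^ne_{\alpha,i}^{\otimes w},
\]
where $c$ is chosen so that $\|I_w(L_ne_\alpha)\|=1$. The elements $\xi_\alpha=(I_w(L_ne_\alpha))_n$ are self-adjoint and orthonormal. They are primitive, because $\|L_ne_\alpha\|_{(r)}=c/\sqrt n$ for $0<r<w$.

Let $F_n(t)=I_p(L_n^{\otimes q}f_{H,q}(t))$. Along any $\cU$, the element $F(t)$ is obtained from the expansion of $R(t)$ in Wick products of the $I_1(e_\alpha)$ by replacing $I_1(e_\alpha)$ with $\xi_\alpha$. By (\ref{wick}), (\ref{pairings}) and (\ref{cont}), condition (b) holds. \qed

\subsection{Proofs of Theorem \ref{transfer} and Corollary \ref{series}}

If $O$ is orthogonal, then (\ref{product}) shows that $I_j(f)\mapsto I_j(O^{\otimes j}f)$ is an automorphism preserving $\ff$. It also preserves laws in the classical case. Together with (\ref{cont}), this shows that (iii) implies (i) and (ii).

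Conversely, assume either (i), or (ii) with mirror symmetric kernels. We apply the previous proof to $F_n(t)=I_q(f_n(t))$. Here $p=q$, so $w=1$, and $U$ takes its values in $\cK_1$, whose elements are self-adjoint.

Fix $t_1,\ldots,t_k\geq0$ and $\delta>0$. Choose approximations (\ref{approx}) for the $R(t_i)$, and take $T$ large enough for all the test functions involved. Expand these approximations in the basis $(e_\alpha)$ of Step 4 and truncate. We obtain polynomials $P_i$ such that
\[
\|R(t_i)-P_i(I_1(e_1),\ldots,I_1(e_M))\|<\delta,\qquad\|F(t_i)-P_i(Ue_1,\ldots,Ue_M)\|<\delta .
\]
The kernels of representatives of $Ue_1,\ldots,Ue_M$ are asymptotically orthonormal along $\cU$. By the Gram--Schmidt procedure, there are orthogonal transformations $O_n$ of $L^2(\R)$ such that $(I_1(O_ne_\alpha))_n$ represents $Ue_\alpha$ for $\alpha\leq M$. Hence
\[
\lim_\cU\big\|F_n(t_i)-I_q(O_n^{\otimes q}f_{H,q}(t_i))\big\|\leq2\delta,\qquad i=1,\ldots,k .
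\]
Since $\delta$ and $\cU$ are arbitrary,
\[
\inf_O\ \max_{i\leq k}\big\|f_n(t_i)-O^{\otimes q}f_{H,q}(t_i)\big\|\to0\quad\text{as $n\to\infty$}.
\]
A diagonal argument gives one sequence $(O_n)$ that works for all rational $t$. It then works for every $t$, because convergence of the covariances gives $\|f_n(t)-f_n(t')\|\to|t-t'|^H$. This proves (iii).

For Corollary \ref{series}, choose unit vectors $u_k\in L^2(\R)$ whose inner products are the given correlations. We may assume that $G_k=I_1^B(u_k)$ and $X_k=I_1^S(u_k)$. Then $H_q(G_k)=I_q^B(u_k^{\otimes q})$ and $U_q(X_k)=I_q^S(u_k^{\otimes q})$, so Theorem \ref{transfer} applies to $f_n(t)=A_n^{-1}\sum_{k\leq nt}u_k^{\otimes q}$. \qed

\subsection{Two limitations}\label{s:comp}

{\it One time is not enough}. Let $q=2$. The operator with kernel $f_{H,2}(1)$ is compact, non-negative and of infinite rank, so it has infinitely many distinct positive eigenvalues. For $r\geq2$, the $r$th classical or free cumulant of $R(1)$ is a fixed non-zero multiple of the $r$th power sum of the eigenvalues; see \cite[Section 3.2]{NT}. Given $M\geq2$, select $M$ distinct eigenvalues. By the implicit function theorem, they can be moved along a curve on which the power sums of orders $2,\ldots,M$ are constant. This changes the law and preserves the first $M$ moments.

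\medskip
{\it The transfer principle needs $p=q$}. Let $p=qw$ with $q,w\geq2$. By Step 6, symmetric kernels of order $p$ can produce a Hermite limit. They never produce a Tchebycheff limit.

Indeed, in the free case Steps 4 and 5 place $F(t)$ in the closed span of the products $\xi_1\diamond\cdots\diamond\xi_q$ with $\xi_a\in\cP_w$. Let $\sigma$ be the isometry of $\cK_p$ that exchanges the variables in positions $w$ and $w+1$. The inner product of $\xi_1\diamond\cdots\diamond\xi_q$ with $\sigma(\eta_1\diamond\cdots\diamond\eta_q)$, where $\eta_a\in\cP_w$, contains a contraction of exactly $w-1$ variables of $\xi_1$ with $\eta_1$. It therefore vanishes, and $F(t)$ is orthogonal to $\sigma F(t)$. For symmetric kernels this would force $F(t)=0$.

\end{document}
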